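\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algorithmic,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hD}{\widehat{D}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\pass}{\mathsf{pass}}
\newcommand{\maxsum}{\mathsf{MaxSum}}
\newcommand{\minsum}{\mathsf{MinSum}}
\newcommand{\maxsel}{\mathsf{MaxSelect}}
\newcommand{\minsel}{\mathsf{MinSelect}}

\title{Private Continual Release of Statistical Queries\\ with Optimal Relative Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study differentially private release of statistical queries on a dataset that changes for $T$ rounds. Records from a finite universe $\X$ are inserted and deleted, $k$ queries are asked in each round, and both the updates and the queries are chosen adaptively. We give a mechanism that answers every query $f$ with error at most $(B\sum_x f(x)^2)^{1/2}+B$, where the sum is over the records currently present. Here $B=O(\log(kT)\log(T|\X|)/\eps)$ under pure privacy and $B=O(\log(kT)\sqrt{\log(T|\X|)\log(1/\delta)}/\eps)$ under approximate privacy. For counting queries this is \emph{relative error} $\gamma$ with \emph{additive error} $O(B/\gamma)$, for all $\gamma$ at once. In the high-dimensional regime, the same error is necessary for a static dataset and queries fixed in advance. Thus continual release, deletions and adaptivity together cost only a constant factor. The mechanism publishes synthetic data and runs in time polynomial in $T$, $k$ and $|\X|$.
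\end{abstract}

\section{Introduction}

Differential privacy (DP)~\cite{DMNS} limits what a published statistic can reveal about any one person. Many statistics are published more than once: a medical registry gains and loses records every day, and is consulted every day. The \emph{continual release} model~\cite{DNPR,CSS} describes this situation. The data arrive over $T$ rounds, the mechanism answers after each round, and the privacy guarantee covers all of its answers together.

A basic question is how much accuracy this costs compared with the \emph{batch} model, where the data are fixed and there is one output. For purely additive error the loss can be exponential~\cite{JRSS}. Li, Wang and Ye~\cite{LWY} showed that a relative error term can remove most of it. They studied four tasks, which estimate or locate the largest or the smallest of $d$ cumulative sums, and obtained polylogarithmic additive error for each. They also proved that one of the four, $\minsel$, stays hard when the records are chosen \emph{adaptively}, in response to earlier outputs. They asked which other tasks benefit from relative error.

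Each of their tasks reports one number or one index per round. We consider the general task of answering a large workload of arbitrary \emph{statistical queries}, such as all cells of a family of contingency tables. Relative error is especially valuable here, because most such queries concern small groups. For a static dataset and a fixed workload, Ghazi et al.~\cite{PREM} achieved relative error with a polylogarithmic additive term under approximate DP. Their mechanism can be placed on a binary tree to handle insertions, at the cost of further factors of $\log T$. This does not handle queries chosen later. Nor does it handle deletions, since the difference of two relative approximations is not a relative approximation.

\subsection{Results}

In each of $T$ rounds, an adversary may insert a record from a finite universe $\X$ and delete any earlier records. It then names $k$ queries $f:\X\to[-1,1]$, and the mechanism publishes a synthetic dataset $\hD_t$. Write $D_t$ for the current dataset, $f(D)=\sum_{x\in D}f(x)$ and $f^2(D)=\sum_{x\in D}f(x)^2$. The model is defined in Section~\ref{sec:prelim}. In this introduction the failure probability is a constant.

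\paragraph{One mechanism for all statistical queries}
Our main result, Theorem~\ref{thm:main}, is a private mechanism such that, in every round and for every query of that round,
\begin{equation}\label{eq:main}
 |f(\hD_t)-f(D_t)|\le\sqrt{B\,f^2(D_t)}+B .
\end{equation}
The parameter $B$ is the polylogarithmic quantity given in the abstract. The bound has the form of Bernstein's inequality. It involves only the records that are present now and that the query counts. If $f$ takes values in $[0,1]$, the error is at most $\gamma f(D_t)+2B/\gamma$ for every $\gamma\in(0,1]$. Table~\ref{tab} compares this with earlier bounds, which it improves already for static data.

\paragraph{No price for continual release, deletions or adaptivity}
Suppose that $|\X|\ge T^{\Omega(1)}$, and let $K=kT$ be the total number of queries. Our additive term then matches, up to a constant factor, the batch lower bounds for $K$ fixed queries, in the parameter ranges where those bounds apply (Section~\ref{sec:lower}). For pure DP we prove the lower bound directly. For approximate DP it follows from a theorem of Lyu and Talwar~\cite{LT}. Since $f^2(D_t)\le|D_t|$, inequality~\eqref{eq:main} also gives the optimal static \emph{additive} rate in every round, measured by the current size of the dataset.

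\paragraph{Sums and selection}
If the records lie in a known finite set $\X\subseteq[0,1]^d$, we solve all four tasks of~\cite{LWY} on adaptive streams with deletions (Corollary~\ref{cor:select}). The additive error is polylogarithmic in $d$, $T$ and $|\X|$. Hence the adaptive hardness of $\minsel$, which is proved with $\X=\{0,1\}^d$, requires a superpolynomial number of possible records.

\begin{table}[t]
\centering\small
\caption{Additive error for $K$ counting queries when relative error $\gamma$ is allowed, up to constants. Static datasets have $n$ records. The first two rows hold with $\gamma=0$. The last row holds in the ranges discussed in Section~\ref{sec:lower}.}\label{tab}
\medskip
\begin{tabular}{lccl}
\toprule
Data and queries & Pure DP & Approximate DP & Source\\
\midrule
static, adaptive & -- & $\big(\frac{n\log K}{\eps}\big)^{1/2}\big(\log|\X|\log\frac1\delta\big)^{1/4}$ & \cite{HR}\\[5pt]
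static, fixed & $\sqrt{\frac{n\log K\log|\X|}{\eps}}$ & -- & \cite{Fitz,Zou}\\[5pt]
static, fixed & $\tilde O\Big(\frac1\gamma\sqrt{\frac{n\log K\log|\X|}{\eps}}\Big)$ & $\tilde O\Big(\frac{\log K\sqrt{\log|\X|}\,(\log n\log\frac1\delta)^{3/2}}{\eps\gamma}\Big)$ & \cite{PREM}\\[5pt]
\midrule
dynamic, adaptive & $\frac{\log K\log(T|\X|)}{\eps\gamma}$ & $\frac{\log K\sqrt{\log(T|\X|)\log(1/\delta)}}{\eps\gamma}$ & Thm.~\ref{thm:main}\\[5pt]
lower bound (static, fixed) & $\frac{\log K\log|\X|}{\eps\gamma}$ & $\frac{\log K\sqrt{\log|\X|\log(1/\delta)}}{\eps\gamma}$ & Sec.~\ref{sec:lower}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Technical Overview}

Private multiplicative weights~\cite{HR} keeps a public synthetic dataset and corrects it whenever a query exposes an error. A correction for $f$ concerns only the records that $f$ counts. The usual potential argument suggests that an \emph{average} record takes part in few corrections. Privacy, however, is decided by the \emph{worst} record. An adversary can drag one old record into every correction by repeatedly querying it together with fresh ones. The known remedies split the data into $\log n$ layers or the time axis into $\log T$ scales. Either split divides the privacy budget and adds up the errors of the pieces.

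We use neither split. Every possible record gets a public \emph{price}, and the update rule makes sure that a record cannot take part in many corrections unless its price, or a companion quantity, becomes large. Our potential contains the total price of the records that are present. If it stays polynomial in $T$, then no present record ever exhausts its privacy budget. A deletion only removes a nonnegative term from the potential, so it needs no special treatment.

The difficulty is to keep the potential small. It weighs records by their prices, whereas a query weighs them equally, so a correction that helps the query may increase the potential. We therefore apply a correction only to the records whose price lies below a \emph{cut}. The exponential mechanism chooses the cut, using the unweighted error and a Pareto prior. The key step, Lemma~\ref{lem:drift}, shows that the weighted potential then does not grow in expectation, apart from a negligible term.

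Finally, each record may influence the distribution of very many tests, although it takes part in few of the corrections that are actually chosen. Lemma~\ref{lem:tilt} bounds the likelihood ratio of a whole transcript by the chosen corrections alone. It does so by comparing a record with a heavier \emph{phantom} record. The comparison gives approximate DP at once. It also gives pure DP, provided that the mechanism adds phantoms to its input with a very small probability.

\subsection{Related Work}

Continual release began with the tree mechanism for counting~\cite{DNPR,CSS}, whose error was recently shown to be optimal~\cite{BDL,HL}. Jain et al.~\cite{JRSS} formalized adaptive inputs, and separations between adaptive and non-adaptive streams appear in~\cite{BGW,LWY}. Relative error has been used to release a single monotone statistic~\cite{FHO,GTZ}, and to count distinct elements under deletions~\cite{ACS}.

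For statistical queries with additive error, the bound of~\cite{HR} is tight under approximate DP~\cite{BUV,LT}. Fitzsimons~\cite{Fitz} obtained the square-root rate under pure DP, and Zou~\cite{Zou} made it efficient. Both results are for the batch model. Cummings et al.~\cite{CKLT} treated growing databases, and Qiu and Yi~\cite{QY} treated insertions and deletions with a polylogarithmic loss. In these works the error grows with the size of the whole dataset. The closest result to ours is the relative error mechanism of Ghazi et al.~\cite{PREM}.

We borrow several ideas. Updating a model by private selection alone, without noisy measurements, follows~\cite{Fitz}. Obtaining pure DP from a rare perturbation of the input is due to Zou~\cite{Zou}. His analysis needs a curvature bound summed over all selections, which our algorithm does not satisfy. Charging only the records involved in a positive outcome goes back to~\cite{KMS,CL} and is used in~\cite{PREM}; see also~\cite{FZ}. Second-order terms in multiplicative updates are standard in online learning~\cite{CMS}, and variance-dependent step sizes for private multiplicative weights appear in~\cite{BLB}. To our knowledge, the prices, the random cut and Lemma~\ref{lem:tilt} are new.

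\subsection{Organization}

Section~\ref{sec:prelim} defines the model. Section~\ref{sec:alg} presents the algorithm and proves its accuracy and privacy. Section~\ref{sec:lower} gives the lower bounds. Two routine calculations are in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Differential Privacy}

A mechanism interacts with an adversary for $T$ rounds. In round $t$ the adversary deletes any set of earlier records, naming each by the round in which it arrived. It also submits $x_t\in\X\cup\{\bot\}$, where $\bot$ means that nothing is inserted, and a set $F_t$ of at most $k$ queries. The mechanism then produces an output. The multiset of records present at this point is $D_t$. All choices of the adversary may depend on earlier outputs.

We use the privacy game of~\cite{JRSS}, extended to deletions. A bit $b$ is hidden from the adversary. In one round of its choice, the adversary submits two candidates $x^{(0)},x^{(1)}\in\X\cup\{\bot\}$, and the mechanism receives $x^{(b)}$. Afterwards the adversary decides, separately for each candidate, when to delete it, if ever. All other moves are common to both values of $b$. The \emph{view} of the adversary consists of its coins and the outputs.

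\begin{definition}[Differential Privacy with Adaptive Inputs]
A mechanism is $(\eps,\delta)$-differentially private if, for every adversary and every set $E$ of views,
\[
\Pr[\text{view}\in E\mid b=0]\le e^\eps\Pr[\text{view}\in E\mid b=1]+\delta .
\]
The case $\delta=0$ is pure DP, and the case $\delta>0$ is approximate DP.
\end{definition}

The definition protects the value of a record, its presence and the time of its deletion. The queries are public. We use two standard facts. First, if two fixed streams differ in $n$ records, the output probabilities of an $(\eps,0)$-private mechanism differ by a factor of at most $e^{\eps n}$ (group privacy). Second, a nonnegative supermartingale that starts at $Y_0$ ever reaches $P$ with probability at most $Y_0/P$ (Ville's inequality).

\subsection{Problem Statement}

A \emph{query} is a function $f:\X\to[-1,1]$, and $f^2$ is the query $x\mapsto f(x)^2$. We identify a dataset with its histogram. For any histogram $D:\X\to\mathbb{R}_{\ge0}$, let $f(D)=\sum_xD(x)f(x)$. The output of our mechanism in round $t$ is a histogram $\hD_t$, and its answer to $f$ is $f(\hD_t)$.

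Following~\cite{LWY}, a mechanism is \emph{$(\gamma,\alpha,\beta)$-accurate} if the following holds against every adversary with probability at least $1-\beta$. For all $t$ and all $f\in F_t$ with values in $[0,1]$, the answer to $f$ is within $\gamma f(D_t)+\alpha$ of $f(D_t)$.

For $\X\subseteq[0,1]^d$, let $\Sigma_t[i]=\sum_{x\in D_t}x[i]$. The tasks $\maxsum$ and $\minsum$ ask for $\max_i\Sigma_t[i]$ and $\min_i\Sigma_t[i]$, with relative error $\gamma$ and additive error $\alpha$. The task $\maxsel$ asks for an index $i_t$ with $\Sigma_t[i_t]\ge(1-\gamma)\max_i\Sigma_t[i]-\alpha$. The task $\minsel$ asks for one with $\Sigma_t[i_t]\le(1+\gamma)\min_i\Sigma_t[i]+\alpha$.

\section{Algorithm for Statistical Queries}\label{sec:alg}

The algorithm uses the parameters
\begin{gather*}
P=(8T/\beta)^2,\qquad R=\ln(P|\X|),\qquad L=\min\{R,\ln(e/\delta)\},\\
\kappa=\frac{\ln P}{2R},\qquad \tau=\frac{\eps}{12\sqrt{RL}},\qquad g=\frac{12L}{\eps},\qquad A=\frac{\ln(kP^4)}{\tau},
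\end{gather*}
where $L=R$ if $\delta=0$. For the ranges of $\eps,\delta,\beta$ in Theorem~\ref{thm:main}, we have $P\ge64$, $\kappa\le1/2$, $g\ge1$, $g\tau\le1$ and $\tau^2R\le1$.

\paragraph{State}
In round $s$ the algorithm creates a \emph{cell} $c=(x,s)$ for every $x\in\X$. The private bit $h_c$ is $1$ if $x_s=x$ and this record is still present, and is $0$ otherwise. Each cell has two public positive numbers, a \emph{price} $p_c$ and a \emph{reserve} $q_c$. They define the estimate $\hh_c=q_c/(\kappa p_c)$. A cell is \emph{active} if $p_c\le P$ and $q_c\le P$. The current synthetic histogram is
\[
\hD(x)=\sum_{s:\ (x,s)\text{ active}}\hh_{(x,s)} .
\]

\paragraph{Tests}
In round $t$, a \emph{direction} is a pair $(f,\sigma)$ with $f\in F_t\cup\{\phi^2:\phi\in F_t\}$ and $\sigma\in\{-1,1\}$. There are at most $4k$ directions. For a given direction and a cell $c=(x,s)$, define
\[
\lambda_f=\sqrt{\frac{A}{f^2(\hD)+16A}}\le\frac14,\qquad y_c=\sigma\lambda_ff(x),\qquad r_c=h_c(y_c-y_c^2)-\hh_c(y_c+y_c^2).
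\]
For a \emph{cut} $a\ge0$, let $S(a)$ be the set of active cells with $p_c\le a$, and let $G(a)=\sum_{c\in S(a)}r_c$. We omit the direction from this notation.

A \emph{test} is an exponential mechanism~\cite{MT} with finitely many outcomes. The outcome $\pass$ has weight $1$. Every other outcome is a \emph{correction} $(f,\sigma,S)$, where $S=S(a)$ for some $a\ge1$. Its weight is
\begin{equation}\label{eq:weight}
\int_{a\ge1:\ S(a)=S}w(a)\,e^{\tau G(a)}\,da,\qquad\text{where } w(a)=\frac{\tau}{2ka^3}.
\end{equation}
The \emph{influence} of a cell $c$ on an outcome $o$ is $u_c(o)=\tau(y_c-y_c^2)$ if $o$ is a correction with $c\in S$, and is $0$ otherwise. The weight of $o$ thus equals a public factor times $\exp(\sum_ch_cu_c(o))$. Note that $|gu_c(o)|\le5/16$.

\paragraph{Phantoms}
A \emph{phantom type} is a tuple $j=(x,s,e,\theta)$ with $x\in\X$, $1\le s<e\le T+1$ and $\theta\in\{-1,1\}$. The algorithm holds a secret count $N_j$ for every type. In round $t$, it multiplies the weight of each outcome $o$ by
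\begin{equation}\label{eq:phantom}
\prod_{j=(x,s,e,\theta):\ s\le t<e}\big(1+\theta g\,u_{(x,s)}(o)\big)^{N_j}.
\end{equation}
With high probability all counts are zero, and this factor is $1$.

Algorithm~\ref{alg} puts the pieces together.

\begin{theorem}\label{thm:main}
Let $\X$ be finite, $T,k\in\mathbb{N}$, $\eps\in(0,1]$, $\delta\in[0,1/2]$ and $\beta\in(0,1/2]$. Algorithm~\ref{alg} is $(\eps,\delta)$-differentially private with adaptive insertions, deletions and queries. Against every adversary, with probability at least $1-\beta$,
\[
|f(\hD_t)-f(D_t)|\le\sqrt{B\,f^2(D_t)}+B\qquad\text{for all } t\in[T]\text{ and } f\in F_t ,
\]
where $B=40A$ satisfies
\begin{itemize}
\item $B=O\big(\log(kT/\beta)\cdot\log(T|\X|/\beta)/\eps\big)$ if $\delta=0$;
\item $B=O\big(\log(kT/\beta)\cdot\sqrt{\log(T|\X|/\beta)\log(1/\delta)}/\eps\big)$ if $\delta>0$.
\end{itemize}
In particular, it is $(\gamma,2B/\gamma,\beta)$-accurate for all $\gamma\in(0,1]$ simultaneously. It uses $\mathrm{poly}(T,k,|\X|,1/\beta)$ operations on real numbers.
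\end{theorem}

\begin{algorithm}[t]
\caption{Privately Releasing Statistical Queries}\label{alg}
\begin{algorithmic}
\STATE \textbf{Input:} $T,k,\eps,\delta,\beta$, and in each round the updates and the workload $F_t$.
\STATE \textbf{Output:} histograms $\hD_1,\dots,\hD_T$.
\STATE If $\tau<1/T$, output the zero histogram in every round and skip the rest.
\STATE If $L=R$, draw all $N_j$ independently with $\Pr[N_j=m]=(1-e^{-R})e^{-Rm}$ for $m=0,1,\dots$
\STATE If $L<R$, set all $N_j\gets0$.
\FOR{$t=1,\dots,T$}
\STATE Create the cells $c=(x,t)$ for $x\in\X$, with $p_c\gets\sqrt P$ and $q_c\gets1/|\X|$.
\STATE Receive the updates, adjust the bits $h_c$, and receive $F_t$.
\WHILE{fewer than $TP$ corrections have been made since round $1$}
\STATE Sample an outcome with probability proportional to its weight times the factor~\eqref{eq:phantom}.
\STATE If it is $\pass$, leave the while loop.
\STATE If it is $(f,\sigma,S)$, set $p_c\gets p_c\big(1-\kappa(y_c-y_c^2)\big)$ and $q_c\gets q_c(1+y_c+y_c^2)$ for all $c\in S$.
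\ENDWHILE
\STATE Output $\hD_t\gets\hD$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

If $\tau<1/T$, then $B\ge T\ge|f(D_t)|$ and the theorem is trivial. From now on assume $\tau\ge1/T$. There are at most $TP+1$ corrections and $T$ passes, hence at most $2TP$ tests. Each test has at most $1+4k(T|\X|+1)$ outcomes, whose weights have closed forms. This gives the running time, counting exponentials, logarithms and basic sampling as real operations. The claim about $\gamma$ follows from $f^2\le f$ and $\sqrt{Bv}\le\gamma v+B/(4\gamma)$. It remains to prove the error bound and privacy.

\subsection{Prices}

The first lemma is deterministic. It holds for every sequence of outcomes, however unlikely.

\begin{lemma}\label{lem:price}
Every active cell has $p_c\ge1$. Moreover, if $o_1,o_2,\dots$ are the outcomes of the tests, then every cell $c$ satisfies $\sum_iu_c(o_i)^2\le5\tau^2R$.
\end{lemma}

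\begin{proof}
Since $\sqrt P=(P|\X|)^\kappa$, a new cell has $p_cq_c^\kappa=P^\kappa$. Consider a correction that changes $c$, and write $y=y_c$. Bernoulli's inequality gives $1-\kappa z\ge(1-z)^\kappa$ for $z<1$. Hence the product $p_cq_c^\kappa$ is multiplied by at least
\[
\big((1-y+y^2)(1+y+y^2)\big)^\kappa=(1+y^2+y^4)^\kappa\ge e^{\kappa y^2}.
\]
So at all times $p_cq_c^\kappa\ge P^\kappa e^{\kappa V_c}$, where $V_c$ is the sum of $y_c^2$ over the corrections that have changed $c$. For an active cell we have $q_c\le P$, and therefore $p_c\ge1$.

Only active cells are changed, and each multiplier lies in $(0,2)$. Thus $p_c,q_c\le2P$ at all times, which gives $e^{\kappa V_c}\le2^{1+\kappa}P\le P^{3/2}$. In other words, $V_c\le3R$. Finally $|y-y^2|\le\frac54|y|$, so the sum of squared influences is at most $\frac{25}{16}\cdot3\tau^2R\le5\tau^2R$.
\end{proof}

\subsection{Accuracy}

Define the potential
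\[
\Psi=\sum_c(h_cp_c+q_c),
\]
where the sum is over all cells created so far, active or not. Since $q_c=\kappa p_c\hh_c$, a correction $(f,\sigma,S)$ decreases $\Psi$ by exactly $\kappa\sum_{c\in S}p_cr_c$. The test sees only the unweighted sum $\sum_{c\in S}r_c$. The next lemma shows that this is enough.

\begin{lemma}\label{lem:drift}
Suppose that all $N_j=0$. Conditioned on everything that precedes a test, the change $\Delta\Psi$ caused by the test satisfies
\[
\E[\Delta\Psi]\le-\frac{\kappa}{2\tau}\Pr[\text{correction}]+\kappa\Pr[\pass].
\]
\end{lemma}

\begin{proof}
Let $Z$ be the total weight of all outcomes, so that $\Pr[\pass]=1/Z$. By~\eqref{eq:weight}, a correction can be viewed as a direction together with a cut $a\ge1$ of density $w(a)e^{\tau G(a)}/Z$.

Fix a direction. Writing each price as $p_c=\int_0^a\mathbf 1[a'<p_c]\,da'$ gives
\[
\sum_{c\in S(a)}p_cr_c=\int_0^a\big(G(a)-G(a')\big)\,da'.
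\]
By convexity of the exponential, $\tau\big(G(a)-G(a')\big)e^{\tau G(a)}\ge e^{\tau G(a)}-e^{\tau G(a')}$. Therefore
\begin{equation}\label{eq:fubini}
\tau\int_1^\infty w(a)e^{\tau G(a)}\sum_{c\in S(a)}p_cr_c\,da\ \ge\ \int_1^\infty a\,w(a)e^{\tau G(a)}\,da-\int_0^\infty e^{\tau G(a')}W(a')\,da',
\end{equation}
where $W(a')=\int_{\max\{a',1\}}^\infty w(a)\,da$. All integrals converge because $G$ is bounded.

For $a'<1$ we have $W(a')=\tau/(4k)$, and $G(a')=0$ by Lemma~\ref{lem:price}. For $a'\ge1$ we have $W(a')=a'w(a')/2$. So the right side of~\eqref{eq:fubini} equals
\[
\frac12\int_1^\infty a\,w(a)e^{\tau G(a)}\,da-\frac{\tau}{4k}\ \ge\ \frac12\int_1^\infty w(a)e^{\tau G(a)}\,da-\frac{\tau}{4k}.
\]
Summing over the at most $4k$ directions yields
\[
\frac{\tau Z}{\kappa}\,\E[-\Delta\Psi]\ge\frac{Z-1}{2}-\tau .
\]
Multiplying by $\kappa/(\tau Z)$ proves the lemma.
\end{proof}

We also need to turn a passed test into an error bound. This calculation is in Appendix~\ref{app:algebra}.

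\begin{lemma}\label{lem:algebra}
Suppose that every cell with $h_c=1$ is active, and that $G(P)\le A$ for every direction in round $t$. Then $|f(\hD)-f(D_t)|\le\sqrt{40A\,f^2(D_t)}+24A$ for every $f\in F_t$.
\end{lemma}

\begin{proof}[Proof of accuracy in Theorem~\ref{thm:main}]
There are at most $2T^2|\X|$ phantom types, and each count is nonzero with probability at most $e^{-R}=1/(P|\X|)$. So all counts vanish except with probability $2T^2/P\le\beta/4$. Condition on this event, which is independent of the adversary's coins.

At any moment, let $t$ be the number of rounds begun, $U$ the number of corrections and $U'$ the number of passes. Define
\[
Y=\Psi+\frac{\kappa}{2\tau}U+(\sqrt P+1)(T-t)+(T-U')\ \ge\ 0 .
\]
At the beginning of a round, the new reserves add $1$ to $\Psi$ and the new record adds at most $\sqrt P$. Deletions can only decrease $\Psi$. Hence $Y$ does not increase at that step. By Lemma~\ref{lem:drift} and $\kappa\le1$, a test does not increase $Y$ in expectation. So $Y$ is a supermartingale, and it starts at $T(\sqrt P+2)\le2T\sqrt P$. By Ville's inequality, $Y<P$ throughout, except with probability $2T/\sqrt P=\beta/4$.

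This event has two consequences. First, a cell with $h_c=1$ has $p_c+q_c\le\Psi<P$, so it is active. Second,
\[
U<\frac{2\tau P}{\kappa}=\frac{4\tau RP}{\ln P}\le\tau RP\le\frac P\tau\le TP .
\]
The limit on corrections is therefore never reached, and every round ends with a pass.

Call a test \emph{bad} if it passes although $G(P)>A$ for some direction. For such a direction, $G(a)=G(P)$ for all $a\ge P$. The total weight in the test is then at least
\[
e^{\tau A}\int_P^\infty w(a)\,da=kP^4\cdot\frac{\tau}{4kP^2}\ge\frac{P^2}{4T}.
\]
So, given the past, each test is bad with probability at most $4T/P^2$. Among the at most $2TP$ tests, a bad one occurs with probability at most $8T^2/P\le\beta/4$.

With probability at least $1-\beta$, none of the three failures occurs. Then Lemma~\ref{lem:algebra} applies at the end of every round.
\end{proof}

\subsection{Privacy}

The next lemma compares a record with a phantom in a single test. Its cost depends only on the influence on the outcome that is chosen.

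\begin{lemma}\label{lem:tilt}
Let $\nu$ be a distribution with full support on a finite set, let $g\ge1$, and let $u$ be a function with $|gu|\le1/2$. Define distributions $\nu'\propto\nu\,e^{u}$ and $\nu''\propto\nu\,(1+gu)$. Then for every outcome $o$,
\[
\nu'(o)\le e^{g\,u(o)^2}\,\nu(o)^{1-1/g}\,\nu''(o)^{1/g}.
\]
\end{lemma}

\begin{proof}
Since $\ln(1+z)\ge z-z^2$ for $|z|\le1/2$, we have $e^{u(o)}\le e^{gu(o)^2}(1+gu(o))^{1/g}$. By Jensen's inequality and $1+z\le e^z$, we have $\E_\nu e^u\ge e^{\E_\nu u}\ge(1+g\E_\nu u)^{1/g}$. Hence
\[
\frac{\nu'(o)}{\nu(o)}=\frac{e^{u(o)}}{\E_\nu e^u}\le e^{gu(o)^2}\Big(\frac{1+gu(o)}{1+g\E_\nu u}\Big)^{1/g}=e^{gu(o)^2}\Big(\frac{\nu''(o)}{\nu(o)}\Big)^{1/g}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of privacy in Theorem~\ref{thm:main}]
By averaging over its coins, we may assume that the adversary is deterministic. Besides the worlds $b=0$ and $b=1$, consider a world $\bot$ in which neither candidate is inserted. The \emph{transcript} $\omega$ is the sequence of outcomes of all tests. It determines the prices, the reserves and the outputs, and therefore all moves of the adversary. There are finitely many transcripts, and it suffices to prove that the transcript is private.

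Let $\Pi_I(\omega\mid N)$ be the probability of $\omega$ in world $I$, given the vector $N$ of phantom counts. Let $\Pi_I(\omega)=\E_N\Pi_I(\omega\mid N)$. Fix $b$, and let $(I,J,\theta)$ be either $(\bot,b,1)$ or $(b,\bot,-1)$.

Fix $\omega$. Suppose that along $\omega$ the candidate $x^{(b)}=x\neq\bot$ is submitted in round $s$ and deleted in round $e$, with $e=T+1$ if it is never deleted. Let $c=(x,s)$, and let $\xi_\omega$ be the unit vector of the phantom type $(x,s,e,\theta)$. Consider a test in a round $t$ with $s\le t<e$. Passing from $I$ to $J$ multiplies the weight of each outcome $o$ by $e^{\theta u_c(o)}$. Passing from $N$ to $N+\xi_\omega$ multiplies it by $1+\theta gu_c(o)$. Neither change affects the tests of other rounds.

Apply Lemma~\ref{lem:tilt} with $u=\theta u_c$ to each affected test, and multiply the inequalities. By Lemma~\ref{lem:price} and $5g\tau^2R=5\eps/12$, we obtain
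\begin{equation}\label{eq:three}
\Pi_J(\omega\mid N)\le e^{5\eps/12}\,\Pi_I(\omega\mid N)^{1-1/g}\,\Pi_I(\omega\mid N+\xi_\omega)^{1/g}.
\end{equation}
If no such candidate is submitted along $\omega$, set $\xi_\omega=0$. Then~\eqref{eq:three} holds trivially.

\emph{The case $L=R$.} Raising one count by one multiplies the probability of $N$ by $e^{-R}$. Hence $\E_N\Pi_I(\omega\mid N+\xi_\omega)\le e^R\,\Pi_I(\omega)$. Taking the expectation of~\eqref{eq:three} over $N$ and using H\"older's inequality gives
\[
\Pi_J(\omega)\le e^{5\eps/12}\,\Pi_I(\omega)^{1-1/g}\big(e^R\,\Pi_I(\omega)\big)^{1/g}=e^{\eps/2}\,\Pi_I(\omega).
\]
Thus $\Pi_0(\omega)\le e^{\eps/2}\Pi_\bot(\omega)\le e^\eps\Pi_1(\omega)$, and the algorithm satisfies pure DP.

\emph{The case $L<R$.} Now $N=0$ and $L=\ln(e/\delta)$. The function $\omega\mapsto\Pi_I(\omega\mid\xi_\omega)$ is a probability distribution. Indeed, it is the law of the transcript in world $I$ if one phantom of sign $\theta$ enters when the candidate is submitted and leaves when the candidate is deleted. Sum~\eqref{eq:three} over a set $E$ of transcripts. By H\"older's inequality and $L/g=\eps/12$,
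\[
\Pi_J(E)\le e^{5\eps/12}\,\Pi_I(E)^{1-1/g}\le e^{\eps/2}\max\{\Pi_I(E),e^{-L}\}.
\]
Using this twice gives $\Pi_0(E)\le e^\eps\max\{\Pi_1(E),e^{-L}\}\le e^\eps\Pi_1(E)+\delta$.
\end{proof}

\subsection{Sums and Selection}

The following consequence is proved in Appendix~\ref{app:select}.

\begin{corollary}\label{cor:select}
Let $\X\subseteq[0,1]^d$ be a known finite set, and let $B$ be as in Theorem~\ref{thm:main} with $k=d^2$. One $(\eps,\delta)$-differentially private mechanism solves $\maxsum$, $\minsum$, $\maxsel$ and $\minsel$ on adaptive streams with deletions. With probability at least $1-\beta$, it has relative error $\gamma$ and additive error $9B/\gamma$ for every $\gamma\in(0,1]$.
\end{corollary}

For $\X=\{0,1\}^d$ and constant $\gamma$, this is $\tilde O(d/\eps)$ under pure DP and $\tilde O(\sqrt d/\eps)$ under approximate DP. For sufficiently long streams, these match the adaptive lower bounds for $\minsel$ in~\cite{LWY} up to logarithmic factors.

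\section{Lower Bounds for Statistical Queries}\label{sec:lower}

Let $K=k\lfloor T/2\rfloor$. A continual mechanism can answer $K$ fixed queries on a static dataset of $n\le T/2$ records. We insert the records in the first $n$ rounds, and ask the queries, $k$ at a time, in the last $\lfloor T/2\rfloor$ rounds. This stream is non-adaptive and has no deletions. It therefore suffices to prove lower bounds for the batch model.

For pure DP we use a packing argument in the style of~\cite{HT,Hardt}; see also the lower bounds in~\cite{PREM}. We include a proof to make the constant-factor comparison explicit.

\begin{theorem}\label{thm:lower}
Let $\eps\in(0,1]$ and $\gamma\in(0,1/16]$. Let $K$ and $|\X|$ be sufficiently large, and suppose that
\[
n_0:=\frac{\ln K\ln|\X|}{\eps\gamma^2}\le\min\big\{\sqrt K,\sqrt{|\X|},T/2\big\}.
\]
Then every $(\eps,0)$-differentially private mechanism that is $(\gamma,\alpha,1/3)$-accurate has
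\[
\alpha=\Omega\Big(\frac{\log K\log|\X|}{\eps\gamma}\Big).
\]
\end{theorem}

\begin{proof}
Set
\[
\ell=\Big\lfloor\frac{\log_2K}{8}\Big\rfloor,\qquad v=\Big\lfloor\frac1{256\gamma^2}\Big\rfloor,\qquad \mu=\Big\lfloor\frac{\ln|\X|}{8\eps}\Big\rfloor,\qquad m=\ell v,\qquad n=m\mu .
\]
These are positive integers with $n\le n_0$ and $2m\ln|\X|<n_0$. Let $Q=\lfloor\sqrt{|\X|}\rfloor$, and identify $[m]\times[Q]$ with a subset of $\X$. A greedy construction gives a code $C\subseteq[Q]^m$ with pairwise Hamming distance at least $m/2$ and
\[
|C|\ge\frac{Q^m}{2^mQ^{m/2}}\ge2|\X|^{m/8}\ge2e^{\eps n}.
\]
For $z\in C$, let $D^z$ consist of $\mu$ copies of $(i,z_i)$ for each $i\in[m]$.

Fix distinct $z,z'\in C$, and let $f:\X\to\{0,1\}$ be uniformly random. Then $f(D^z)-f(D^{z'})$ is $\mu/2$ times a sum of at least $m$ independent uniform signs. Split the signs into $\ell$ groups of size at least $v$. The sum $H$ of a group satisfies $\E H^4\le3(\E H^2)^2$. By the Paley--Zygmund inequality and symmetry, $\Pr[H\ge\sqrt v/2]\ge3/32>1/16$. So with probability at least $16^{-\ell}\ge K^{-1/2}$,
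\[
f(D^z)-f(D^{z'})\ge\Delta:=\mu\ell\sqrt v/4 .
\]
The probability that $K$ independent queries all fail to separate the pair in this way is at most $e^{-\sqrt K}$. There are at most $|\X|^{2m}<e^{\sqrt K}$ pairs. Hence some fixed workload of $K$ queries separates every pair.

Suppose that $\alpha<\Delta/4$. Since $\gamma\sqrt v\le1/16$, we have $\gamma n\le\Delta/4$. So accurate answers have error less than $\Delta/2$, and the sets of accurate outputs for the datasets $D^z$ are pairwise disjoint. Each set has probability at least $2/3$ on its own dataset. By group privacy, each has probability at least $\frac23e^{-\eps n}$ on one fixed dataset of the family. This gives $1\ge\frac23|C|e^{-\eps n}\ge\frac43$, a contradiction. Therefore $\alpha\ge\Delta/4$, which is the stated bound.
\end{proof}

For approximate DP we rely on a known bound. Let $n\le T/2$, and suppose that some $K$ queries with values in $\{-1,1\}$ cannot be answered privately on $n$ records with error $4\gamma n$. Then every accurate private mechanism has $\alpha>\gamma n$. Otherwise it would answer each $(1+f)/2$ within $2\gamma n$, and hence each $f$ within $4\gamma n$. Lyu and Talwar~\cite{LT} construct workloads for which $(\eps,\delta)$-private release with normalized error $\eta$ requires
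\[
n=\Omega\Big(\frac{\sqrt{\log|\X|\log(1/\delta)}\,\log K}{\eps\eta^2}\Big)
\]
records. Taking $\eta=4\gamma$ gives the approximate DP entry in the last row of Table~\ref{tab}. We claim this entry only in the parameter range of their theorem, and only when this value of $n$ is at most $T/2$.

When $|\X|\ge T^{\Omega(1)}$, both lower bounds match the additive error $2B/\gamma$ of Theorem~\ref{thm:main} up to a constant factor.

\section{Conclusion}

We gave one mechanism that releases arbitrary statistical queries with relative error, under pure or approximate DP, while an adaptive adversary inserts and deletes records. In the high-dimensional regime its error is within a constant factor of the best possible error for static data and fixed queries.

Three questions remain. When $|\X|$ is much smaller than any power of $T$, we do not know whether the factor $\log(T|\X|)$ is necessary. Our model also assumes that a deletion names the record it removes, and it would be useful to obtain the same bound for anonymous turnstile updates. Finally, our analysis uses linearity in an essential way, and we do not know how far it extends to nonlinear queries.

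\appendix
\section{Omitted Proofs}\label{app}

\subsection{Proof of Lemma~\ref{lem:algebra}}\label{app:algebra}

Write $D=D_t$. The set $S(P)$ consists of all active cells, so it contains every cell with $h_c=1$. For a direction $(\phi,\sigma)$, this gives
\[
G(P)=\sigma\lambda_\phi\big(\phi(D)-\phi(\hD)\big)-\lambda_\phi^2\big(\phi^2(D)+\phi^2(\hD)\big).
\]
Using the hypothesis for both signs, we get
\begin{equation}\label{eq:passed}
|\phi(D)-\phi(\hD)|\le\lambda_\phi\big(\phi^2(D)+\phi^2(\hD)\big)+A/\lambda_\phi .
\end{equation}

Fix $f\in F_t$, and let $v=f^2(D)$, $\hat v=f^2(\hD)$ and $\rho=\sqrt{A(\hat v+16A)}$. First take $\phi=f^2$. Since $\phi^2\le\phi$, we have $\phi^2(D)\le v$ and $\phi^2(\hD)\le\hat v$. Hence $\lambda_\phi\phi^2(D)\le v/4$, and both $\lambda_\phi\phi^2(\hD)$ and $A/\lambda_\phi$ are at most $\rho$. By~\eqref{eq:passed} and $2\rho\le(\hat v+16A)/2+2A$,
\[
|v-\hat v|\le v/4+\hat v/2+10A .
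\]
It follows that $\hat v\le\frac52v+20A$ and $v\le2(\hat v+16A)$.

Now take $\phi=f$. We have $\lambda_f(\hat v+16A)=A/\lambda_f=\rho$ and $v+\hat v\le3(\hat v+16A)$. So~\eqref{eq:passed} yields
\[
|f(D)-f(\hD)|\le4\rho\le4\sqrt{A\big(\tfrac52v+36A\big)}\le\sqrt{40Av}+24A .\tag*{\qed}
\]

\subsection{Proof of Corollary~\ref{cor:select}}\label{app:select}

Run Algorithm~\ref{alg} with the same $d^2$ queries in every round: the coordinates $x\mapsto x[i]$, and the differences $x\mapsto x[i]-x[i']$ for $i\ne i'$. Solve each task exactly on $\hD_t$. This is post-processing, so privacy is preserved. Assume that the error bound of Theorem~\ref{thm:main} holds.

Each synthetic coordinate sum is within $\gamma\Sigma_t[i]+2B/\gamma$ of $\Sigma_t[i]$. This proves the claim for $\maxsum$ and $\minsum$.

For $\minsel$, let $i$ minimize the synthetic sum, and let $i'$ be any other index. The query $f(x)=x[i]-x[i']$ has $f(\hD_t)\le0$ and $f(x)^2\le x[i]+x[i']$. Therefore
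\[
\Sigma_t[i]-\Sigma_t[i']\le\sqrt{B\,f^2(D_t)}+B\le\frac\gamma3\big(\Sigma_t[i]+\Sigma_t[i']\big)+\frac{6B}{\gamma}.
\]
Since $(1+\gamma/3)/(1-\gamma/3)\le1+\gamma$ and $1-\gamma/3\ge2/3$, we obtain $\Sigma_t[i]\le(1+\gamma)\Sigma_t[i']+9B/\gamma$.

For $\maxsel$, let $i'$ maximize the synthetic sum, and let $i$ be any other index. The same displayed inequality holds, and it gives $\Sigma_t[i']\ge(1-\gamma)\Sigma_t[i]-6B/\gamma$. \qed

\end{document}
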